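\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill $\Box$\medskip}

\begin{document}

\title[Cubic Morse polynomials and the Weyl group $E_6$]{Morse polynomials of degree three on $\R^3$ and involutions in the Weyl group $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a computer, V.A.~Vassiliev showed that cubic Morse polynomials $\R^3\to\R$ with nonsingular principal part form 37 isotopy classes, and that the strictly Morse ones with eight real critical points form 2258 classes. We prove both results by hand. A polynomial is encoded by a word of at most eight letters, which records how complex conjugation acts on the Picard groups of its level surfaces. These words are then reduced to normal forms.
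\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A space of real polynomials is cut into chambers by its {\em discriminant}, where the zero level is singular, and also by its {\em caustic}, where some critical point is degenerate. For cubic polynomials in three variables, the chambers of the first kind were listed by Finashin and Kharlamov \cite{FK}. Those of the second kind were found by Vassiliev \cite{V}, who had earlier treated quartics in two variables \cite{V4}. His proof rests on a computer enumeration. We give one that can be checked by hand.

\begin{definition} \rm
We consider cubic polynomials whose principal homogeneous part defines a smooth curve in $\C P^2$. A real one is of {\em type} $\Xi_1$ or $\Xi_2$ according as this curve has one or two real components. It is {\em Morse} if its real critical points are nondegenerate, and {\em strictly Morse} if its values at these points are also distinct. {\em Isotopy classes} are the connected components of the spaces of such polynomials. The {\em passport} $(m_0,m_1,m_2,m_3)$ lists the numbers of real critical points of each Morse index. A real or complex polynomial is {\em generic} if it has eight distinct critical values in $\C$.
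\end{definition}

\begin{table}[h]
\caption{Isotopy classes of Morse polynomials}
\label{tab1}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Real critical points & 0 & 2 & 4 & 6 & 8 & Total \\
\hline
Type $\Xi_1$ & 1 & 3 & 4 & 5 & 8 & 21 \\
Type $\Xi_2$ & 0 & 1 & 3 & 4 & 8 & 16 \\
\hline
\end{tabular}
\end{table}

\begin{theorem}[Vassiliev]
\label{main}
Morse polynomials of types $\Xi_1$ and $\Xi_2$ form $37$ isotopy classes, distributed as in Table \ref{tab1}.
\end{theorem}

\begin{theorem}[Vassiliev]
\label{main2}
Strictly Morse polynomials with eight real critical points form $842$ isotopy classes of type $\Xi_1$ and $1416$ of type $\Xi_2$. Every such class has the homotopy type of ${\rm SL}(3,\R)$.
\end{theorem}

\subsection{The method and its sources}
In \cite{V}, a polynomial is encoded by the intersection matrix of its vanishing cycles and some further data. A program lists the 15677 possible codes and splits them into classes, which are then realized one by one. We keep the starting point of \cite{V}: polynomials are deformed by moving their critical values, following Lyashko and Looijenga \cite{L1}. Our moves are counterparts of the surgeries used there. Our code, however, is a path through the involutions of the Weyl group $W(E_6)$ with {\em fixed ends}. Once the critical points are sorted by index, these ends determine almost the whole path.

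Involutions in Weyl groups were applied to real singularities by Looijenga \cite{L2}. Sequences of involutions are the usual description of real branched coverings (see e.g.\ \cite{GMR}), and our two kinds of letters resemble the two operations on involutions in \cite{RS}. For the $W(E_6)$-coverings attached to pencils of cubic surfaces, due to Kanev, see \cite{ADFIO}. Lemma \ref{slide} is a version of the swallowtail move of Cerf theory \cite{Ce}.

We need two facts about complex polynomials, Lemmas \ref{limit} and \ref{unique}. The first is due to Jaworski \cite{J1}, \cite{J2}, and the second is a form of \cite[Theorem 7.1]{HR}. We include short proofs of both. Thus we rely only on Picard--Lefschetz theory \cite{AGV} and on classical facts about curves, cubic surfaces \cite{Do} and root systems. No statement of \cite{V} is assumed.

\subsection{Normal form}
\label{nf}
Let $\Theta$ be the space of complex polynomials
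$$f=x^3+y^3+z^3-3Axyz+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4z+\lambda_5xy+\lambda_6xz+\lambda_7yz$$
with $A^3\ne1$, and let $\Theta_\R$ be its real part. Write $f_d$ for the homogeneous part of degree $d$. The monomials $1,x,y,z,xy,xz,yz,xyz$ form a basis of the Jacobian algebra of $f_3$, hence of $f$. So $\Theta$ is a versal deformation of all critical points of $f$ at once. In particular, the eight critical values are local coordinates wherever the critical points are nondegenerate.

By \cite{BM}, a smooth real cubic curve is projectively equivalent over $\R$ to exactly one curve $f_3=0$ with real $A\neq 1$. This curve is connected if and only if $A<1$, and its real projective automorphisms are the six permutations of the coordinates. The terms $x^2,y^2,z^2$ of a polynomial with such a principal part are removed by a unique translation.

Let ${\rm Aff}^+$ be the group of orientation preserving affine maps of $\R^3$, and let $C_3\subset S_3$ be the group of cyclic permutations of the coordinates. We see that the space of all polynomials of types $\Xi_1$ and $\Xi_2$ is $(\Theta_\R\times{\rm Aff}^+)/C_3$. Hence {\em isotopy classes are the $C_3$-orbits of the corresponding components in $\Theta_\R$.}

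\subsection{Extrema}
\begin{lemma}[cf.\ \cite{V}]
\label{extr}
At a nondegenerate local minimum, a cubic polynomial takes a smaller value than at any other real critical point. At a nondegenerate local maximum, it takes a larger one.
\end{lemma}

\pf Restrict the polynomial to the line through the two points. \epf

\subsection{Plan of the paper}
In \S\ref{words} we translate the problem into a question on words. In \S\ref{fund} we reduce all words to a few basic ones and their cancellations. Theorem \ref{main} is proved in \S\ref{classes}, and Theorem \ref{main2} in \S\ref{strict}.

\section{The main invariant}
\label{words}

\subsection{Level surfaces}
Let $t$ be a regular value of $f\in\Theta$. The closure $X_t$ of $Y_t=f^{-1}(t)\subset\C^3$ is a smooth cubic surface. It meets the plane at infinity in the curve $E=\{f_3=0\}$. Let $Q\subset{\rm Pic}\,X_t$ be the orthogonal complement of the canonical class, with the sign of the intersection form reversed. This is the root lattice $E_6$. Its isometry group is $W\times\{\pm1\}$, where $W$ is the Weyl group. We write $r_\alpha$ for the reflection in a root $\alpha$.

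The tube map gives an exact sequence
$$0\to H_1(E)\to H_2(Y_t)\to Q\to0 .$$
For generic $f$, the vanishing cycles of a distinguished system of paths form a basis of $H_2(Y_t)$. Their images, the {\em vanishing roots}, therefore generate $Q$. The local monodromies are the reflections in these roots.

Dividing the coordinates by $\tau=t^{-1/3}$ turns the equation $f=t$ into
\begin{equation}
\label{scale}
f_3+\tau f_2+\tau^2f_1+\tau^3f_0=1 .
\end{equation}
So the monodromy $\omega$ along a large circle is a deck transformation of the triple plane $f_3(x,y,z)=v^3$. It has order three and no invariant vectors in $Q$, that is, $\omega^2+\omega+1=0$.

\subsection{Moving the critical values}

\begin{lemma}
\label{limit}
Let $f^\zeta\in\Theta$, $0<|\zeta|<1$, be a holomorphic family of generic polynomials whose critical values have finite limits as $\zeta\to0$. Suppose that either these limits are distinct, or just two values collide and the two cycles vanishing along the segment between them have intersection index $0$ or $\pm1$. Then $f^\zeta$ has a limit in $\Theta$.
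\end{lemma}

\pf A small loop around $\zeta=0$ moves the critical values by a power of the half twist of the colliding pair, if there is one. The sixth power of this half twist preserves a distinguished basis up to signs. So the monodromy of the family on $H_2(Y_t)$, and hence on $H_1(E)$, has finite order. After a substitution $\zeta\mapsto\zeta^N$, the period ratio of $E$ is a single-valued map from a punctured disc to the upper half-plane. Such a map extends over the puncture. Thus $j(E)$ is bounded, and $A$ stays in a compact subset of $\{A^3\ne1\}$.

Suppose that $\lambda$ is unbounded. Rescaling as in (\ref{scale}) and passing to a limit, we find $f\in\Theta$ with $\lambda\ne0$ and with all critical values zero. The total Milnor number of the surface $X_0$ is then 8. A cubic surface with isolated singularities is either a cone or has total Milnor number at most 6, see \cite{BW}. So $f$ is a translate of $f_3$, which forces $\lambda=0$. This contradiction shows that the family is bounded, and therefore it extends to $\zeta=0$. \epf

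The map sending a generic polynomial to its set of critical values is algebraic and locally biholomorphic. By Lemma \ref{limit} it satisfies the valuative criterion of properness. Hence it is a finite covering of the space of eight-point subsets of $\C$. By uniqueness of lifts, a path of conjugation invariant subsets lifts to a path of real polynomials, provided that the lift starts at a real one.

Now let two values $u\pm\sqrt\delta$ collide as $\delta\to0$, with intersection index $0$ or $\pm1$. The lift of a small punctured $\delta$-disc is single-valued in $\zeta=\delta^{1/N}$ for some $N$, so it has a limit. The level $u$ of the limit polynomial has total Milnor number two. It contains two Morse points if the index is $0$, and a point of type $A_2$ if the index is $\pm1$.

\begin{lemma}
\label{unique}
Let $f,\tilde f\in\Theta$ be generic and have the same critical values. Suppose that an isometry of their lattices $Q$ matches, up to signs, their vanishing roots for some distinguished system of paths. Then $\tilde f=f\circ G$ for a unique affine map $G$.
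\end{lemma}

\pf Changing the sign of the isometry if necessary, we may assume that it extends to the Picard groups and preserves the canonical class. Orient the vanishing cycles so that their roots match, and use these bases to identify $H_2(Y_t)$ with $H_2(\tilde Y_t)$. This respects the intersection forms and the monodromy.

Let $\Pi_t:H_2(Y_t)\to\C$ be integration of the form $dx\wedge dy\wedge dz/df$. On $H_1(E)$ it gives the periods of a nonzero holomorphic form on $E$ which does not depend on $t$. So $d\Pi$ is a multivalued 1-form in $t$ with values in ${\rm Hom}(Q,\C)$. It is single-valued and equivariant on the compact Galois covering $C\to\C P^1$ defined by the monodromy on $Q$.

This form is nonzero and holomorphic on all of $C$. Indeed, near a critical value $u$ the period of the vanishing cycle is $\sqrt{t-u}$ times a unit, and the periods of the cycles orthogonal to it are holomorphic in $t$. Near infinity $\Pi$ is holomorphic in $\tau$, because the rescaling (\ref{scale}) preserves $dx\wedge dy\wedge dz/df$.

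The local monodromies have fixed spaces of codimension 1 at eight points and of codimension 6 at infinity. By the Euler characteristic formula, the invariant part of $H^1(C,\C)\otimes Q$ has dimension $-2\cdot6+8+6=2$. Complex conjugation exchanges its two Hodge components, so the equivariant holomorphic forms make up a line. Thus $d\tilde\Pi=\varkappa\, d\Pi$ for a constant $\varkappa\ne0$. The period of each basic cycle tends to zero at its critical value, so $\tilde\Pi=\varkappa\Pi$.

These periods determine the pair $(X_t,E)$, by the following classical argument (cf.\ \cite{L3}). We have $E\cong\C/\Pi_t(H_1(E))$, and the induced map $Q\to\C/\Pi_t(H_1(E))$ is the restriction of divisor classes to $E$. For a difference of two disjoint lines this is the residue formula, and such differences generate $Q$. Present $X_t$ as a plane blown up at $p_1,\dots,p_6\in E$, and let $\ell$ be the class cut on $E$ by a line of this plane. The restriction map gives the classes $p_i-p_j$ and $\ell-p_1-p_2-p_3$. They determine $\ell$ and all the $p_i$ up to a translation of $E$.

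Hence $(X_t,E)\cong(\tilde X_t,\tilde E)$. As the surfaces are anticanonically embedded, this means that $f\circ G_t-t=\mu_t(\tilde f-t)$ for an affine map $G_t$ and a constant $\mu_t$. The map $G_t$ takes critical points to critical points. These eight points span $\C^3$ affinely, since by B\'ezout's theorem a plane contains at most four of them. So two different values of $t$ have the same $G_t$, and then $\mu_t=1$. Finally, $G$ is unique because it must preserve the value at each critical point. \epf

\subsection{Complex conjugation}
Let $f\in\Theta_\R$ be generic. For a real regular value $t$, complex conjugation acts on divisor classes by an element $\sigma_t\in W$ with $\sigma_t^2=1$. Any such element $\sigma$ is the product of the reflections in $n\le4$ mutually orthogonal roots \cite{Ca}. We call these roots a {\em frame} of $\sigma$, and $n$ its {\em rank}. For every root $\alpha$,
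\begin{equation}
\label{nu}
\sigma\alpha=\alpha-\sum_\xi\ip\alpha\xi\xi,\qquad \ip\alpha{\sigma\alpha}=2-\sum_\xi\ip\alpha\xi^2,
\end{equation}
where $\xi$ runs over the frame. In particular, if $n\le3$ then the only roots negated by $\sigma$ are those of the frame, up to sign. By the Lefschetz formula, $\chi(X_t(\R))=2n-5$.

Transport all the $\sigma_t$, and the roots vanishing at the critical values in the closed upper half-plane, along vertical rays to $t=i\infty$. Let $t$ increase along $\R$.
\begin{itemize}
\item When $t$ passes a real critical value with root $\alpha$, the involution $\sigma$ becomes $r_\alpha\sigma$. This is because conjugation exchanges the two half-circles around this value. Since both elements are involutions, $\sigma\alpha=\pm\alpha$. By the formula for $\chi$, the rank falls if the Morse index is odd and rises if it is even.
\item When $t$ passes under a non-real critical value $u$ with root $\alpha$, the ray jumps over $u$, and $\sigma$ becomes $r_\alpha\sigma r_\alpha$. The root vanishing at $\bar u$, along the vertical path just to the left of $u$, is $\sigma\alpha$.
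\end{itemize}
In the same way, the involutions $\sigma_-$ and $\sigma_+$ at $t=-\infty$ and $t=+\infty$ satisfy $\sigma_+=\omega\sigma_-$, for a suitable orientation of the large circle.

We use the following model of $E_6$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be plane vectors with $\ip{\epsilon_i}{\epsilon_j}=\delta_{ij}-\frac13$. Take three orthogonal copies of this plane, called {\em slots}. In the slot $s$, put
$$a_s=\epsilon_1-\epsilon_2,\qquad b_s=\epsilon_2-\epsilon_3,\qquad c_s=a_s+b_s .$$
These roots span a sublattice $3A_2$ of index three in $E_6$. Up to sign, the other roots are the 27 vectors $(\epsilon_i,\epsilon_j,\epsilon_k)$, which we write as strings of digits $ijk$. The product of two such strings is one less than the number of slots in which they agree. If the digit of $\alpha=ijk$ in the slot $s$ is $1,2,3$, then respectively
$$\ip\alpha{a_s}=1,-1,0\qquad\mbox{and}\qquad\ip\alpha{b_s}=0,1,-1 .$$
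The reflections in $a_s$, $b_s$, $c_s$ transpose the digits $1\leftrightarrow2$, $2\leftrightarrow3$, $1\leftrightarrow3$ in this slot.

\begin{lemma}
\label{ends}
The lattice $Q$ can be identified with this model so that $\sigma_-$ has the frame $\{a_1,a_2,a_3\}$ and $\sigma_+$ has the frame $\{b_1,b_2,b_3\}$. The identification is unique up to sign and permutation of the slots.
\end{lemma}

\pf We have $\sigma_-\omega\sigma_-=\omega^{-1}$. So $\sigma_-$ exchanges the two eigenspaces of $\omega$, has trace zero, and has rank three. Let $\{a_s\}$ be its frame. The roots $b_s=\omega^{-1}a_s$ form a frame of $\sigma_+=\omega^{-1}\sigma_-\omega$. Applying $\sigma_-$, we get $\ip{a_s}{\omega^{-1}a_{s'}}=\ip{a_s}{\omega a_{s'}}$. Since $\omega+\omega^{-1}=-1$, it follows that $\ip{a_s}{b_{s'}}=-\delta_{ss'}$. So these roots span $3A_2$. The even lattice $Q$ is obtained by adjoining a vector that is nontrivial in all three groups $A_2^*/A_2$. After changing the signs of some pairs $a_s,b_s$, we may take this vector to be $111$. The only freedom left is to permute the pairs and to change all signs at once. \epf

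By (\ref{scale}), the triple $(Q,\sigma_-,\sigma_+)$ depends only on $A$. Fix an identification as in Lemma \ref{ends} over each of the intervals $A<1$ and $A>1$. Automorphisms of a smooth cubic surface act faithfully on its Picard group, and the real ones commute with $\sigma_\pm$. Therefore {\em the group $S_3$ of permutations of the coordinates acts, up to sign, as the full group of permutations of the slots.}

\subsection{Words}

\begin{definition} \rm
A {\em letter} is a symbol $[\alpha]$ (a {\em real} letter) or $(\alpha)$ (a {\em complex} letter), where $\alpha$ is a root up to sign. The letter $[\alpha]$ applies to an involution $\sigma$ when $\sigma\alpha=\pm\alpha$, and turns it into $r_\alpha\sigma$. It is {\em rising} if $\sigma\alpha=\alpha$ and {\em falling} otherwise. The letter $(\alpha)$ turns $\sigma$ into $r_\alpha\sigma r_\alpha$, and we put $\nu=\ip\alpha{\sigma\alpha}$ for this letter. A {\em word} is a sequence of letters leading from $\sigma_-$ to $\sigma_+$. The involutions along the way are its {\em states}.
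\end{definition}

Let $f\in\Theta_\R$ be generic, and suppose that its critical values in the closed upper half-plane have distinct real parts. Reading them from left to right, we get the {\em word of $f$}. Such words are called {\em realizable}. A realizable word has eight {\em roots}: $\alpha$ for each $[\alpha]$, and $\sigma\alpha,\alpha$ for each $(\alpha)$, where $\sigma$ is the preceding state. They are the vanishing roots of a distinguished system of paths. They generate $Q$, and the product of their reflections is $\omega$.

\begin{definition} \rm
Two words are {\em equivalent} ($\sim$) if they are connected by the following {\em moves}:
\begin{itemize}
\item[m1.] $[\alpha][\beta]\leftrightarrow[\beta][\alpha]$, if $\ip\alpha\beta=0$;
\item[m2.] $(\alpha)[\beta]\leftrightarrow[r_\alpha\beta](\alpha)$ and $(\alpha)(\beta)\leftrightarrow(r_\alpha\beta)(\alpha)$;
\item[m3.] $(\alpha)\leftrightarrow(\sigma\alpha)$, if $\nu=0$; here $\sigma$ is the preceding state.
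\end{itemize}
A {\em surgery} is a replacement $[\beta][\gamma]\leftrightarrow(r_\beta\gamma)$, where $\ip\beta\gamma=\pm1$.
\end{definition}

By m2, a complex letter can be {\em moved} anywhere without changing its root. This commutes with surgeries on the letters that it passes.

In a surgery, the state between $[\beta]$ and $[\gamma]$ acts on their plane as $1$ or $-1$. Accordingly, the complex letter has $\nu=1$ or $\nu=-1$. Conversely, if $\nu=\pm1$ for $(\alpha)$, then $\sigma$ acts on the system $A_2$ spanned by $\alpha$ and $\sigma\alpha$ as $\pm r_\beta$, where $\beta$ is its third root. So there is a unique surgery splitting $(\alpha)$ into two real letters. They are falling and then rising if $\nu=1$, and rising and then falling if $\nu=-1$.

\begin{proposition}
\label{dict}
1. Every move or surgery of the word of $f$ is realized by a path in $\Theta_\R$ starting at $f$. For a move, the path consists of Morse polynomials. In a surgery, the letters $[\beta][\gamma]$ have Morse indices $i$ and $i+1$ for some $i$.

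2. Polynomials with the same word are connected in $\Theta_\R$ by a path of generic polynomials.

3. Two polynomials lie in the same component of the set of Morse polynomials in $\Theta_\R$ if and only if their words are equivalent.
\end{proposition}

\pf 1. For m2, carry the non-real value with root $\alpha$ above the neighbouring value. In the other cases let the two values collide, which is possible by Lemma \ref{limit}. For m1 and m3 the limit has two Morse points on one level, so the critical values are local coordinates there and can pass through each other. For a surgery the limit has a real point of type $A_2$, and by versality we can cross the caustic at this point. The new letters lie in the same system $A_2$, and they are determined by the two adjacent states.

2. Move the critical values of one polynomial $\tilde f$ to those of the other polynomial $f$, keeping the order of their real parts. By Lemma \ref{unique}, we then have $\tilde f=f\circ G$. The map $G$ is real, because it is unique. By \S\ref{nf} it is a permutation of the coordinates. The corresponding permutation of the slots preserves all roots of the word up to sign. These roots generate the indecomposable lattice $Q$, so the permutation is trivial.

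3. A path of Morse polynomials in general position avoids degenerate non-real critical points, since these occur in real codimension two. Along such a path the word changes only when two real values meet, when a non-real value passes above another value, or when two conjugate values meet. These events are m1, m2 and m3. The converse follows from statements 1 and 2. \epf

Reading a word backwards and exchanging the digits $1\leftrightarrow3$ (hence $a_s\leftrightarrow -b_s$) preserves moves and surgeries. This corresponds to the {\em up-down involution} $f(x,y,z)\mapsto-f(-x,-y,-z)$ of \cite{V}. All the arguments below are symmetric under it.

\section{Fundamental lemmas}
\label{fund}

\subsection{Sorting the letters}
Borrowing a term from \cite{V}, we call two consecutive letters $[\beta][\beta]$ a {\em tunnel} if the first is rising. For each of the 27 roots $\beta=ijk$, put
$$T(\beta)=[a_1][a_2][a_3]\,[\beta][\beta]\,[b_1][b_2][b_3].$$

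\begin{lemma}
\label{tunnel}
Let a realizable word contain a tunnel $[\beta][\beta]$, and let its complex letters stand at the right end. Then $\beta=ijk$, and moves {\rm m1} bring the word to the form
\begin{equation}
\label{tun}
\prod_{s\notin S}[a_s]\ [\beta][\beta]\ \prod_{s\notin S}[b_s]\ \prod_{s\in S}(c_s),
\end{equation}
where $\beta$ has the digit $3$ in each slot $s\in S$. If $S\ne\emptyset$, then the two critical values of the tunnel can be interchanged by moves, without changing the order of any other two real critical values.
\end{lemma}

\pf Delete the tunnel. The reflections in the six remaining roots still have the product $\omega$. Since $\omega$ has no fixed vectors, these roots are independent. As for any product of reflections in a basis of roots, their Gram determinant is $\det(1-\omega)=27$. So they span a sublattice $Q'$ of index three, and $\beta$ generates $Q/Q'$.

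The states of the shortened word differ by products of reflections in these six roots. Such products preserve $Q'$ and act trivially on $Q/Q'$. Each of the six roots is sent into $Q'$ by the state preceding its letter, so all states preserve $Q'$. One of the states fixes $\beta$, so all of them act trivially on $Q/Q'$. As $\sigma_-a_s=-a_s$ and $\sigma_+b_s=-b_s$, we get $a_s,b_s\in Q'$. Thus $Q'=3A_2$ and $\beta=ijk$.

Each slot contains two of the six roots, and its letters lead from $r_{a_s}$ to $r_{b_s}$. So they are $[a_s][b_s]$ or $(c_s)$. The root $\beta$ is fixed by the state before the tunnel. Hence it is orthogonal to $a_s$ if $[a_s]$ or $(c_s)$ stands on the right of the tunnel, and to $b_s$ if $[b_s]$ stands on the left. This gives (\ref{tun}).

If $s\in S$, move $(c_s)$ between the two letters of the tunnel in the original word. The frame preceding it consists of $a_s$, $\beta$ and roots of the other slots. By (\ref{nu}), m3 applies and gives the letter $(\beta+b_s)$. Moving this letter one step to the right leaves the orthogonal pair $[\beta][a_s]$, to which m1 applies. \epf

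\begin{definition} \rm
A realizable word is {\em sorted} if its real letters are ordered by Morse index and its complex letters stand together between those of index $\le1$ and those of index $\ge2$. The block of complex letters is the {\em valley}.
\end{definition}

The eight roots with digits $1$ and $2$ fall into two sets of mutually orthogonal roots,
$$P_0=\{111,122,212,221\},\qquad P_1=\{222,211,121,112\}.$$
No root of $P_0$ is orthogonal to a root of $P_1$. Both sets are frames of $r_{333}\sigma_-$. Up to sign, the only other roots negated by this involution are $333$ and the $a_s$. Let $P_0',P_1'$ be obtained from $P_0,P_1$ by replacing the digit 1 with 3.

\begin{proposition}
\label{sort}
Every realizable word is equivalent to some $T(\beta)$ or to a sorted word. A sorted word has the form
\begin{equation}
\label{valley}
[333]\ [\xi_1]\cdots[\xi_p]\ (\alpha_1)\cdots(\alpha_m)\ [\eta_1]\cdots[\eta_q]\ [111],
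\end{equation}
where the first letter is present only if there is a minimum, and the last only if there is a maximum.

The $\xi_i$ are distinct elements of a frame $F$. If there is no minimum, $F=\{a_1,a_2,a_3\}$. Otherwise $F$ is $P_0$ or $P_1$, and $p\ge1$. In the same way, the $\eta_j$ are distinct elements of a frame $F'$, which is $\{b_1,b_2,b_3\}$ if there is no maximum, and $P_0'$ or $P_1'$ otherwise.
\end{proposition}

\pf By Lemma \ref{extr}, a minimum is the first real letter and a maximum is the last. The former is rising and the latter is falling, so a word $T(\beta)$ has no extrema. Suppose that our word is not equivalent to any $T(\beta)$, and move its complex letters to the right end.

Consider a rising letter followed by a falling one. If the product of their roots is $0$ or $\pm2$, they can be interchanged, by m1 or Lemma \ref{tunnel}. If it is $\pm1$, their indices are $(0,1)$ or $(2,3)$, by Proposition \ref{dict}. So a letter of index 2 can always be interchanged with a following letter of index 1. Repeating this, and then moving the complex letters back, we sort the word.

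Consecutive falling letters are orthogonal. If there is no minimum, the roots $\xi_i$ are negated by $\sigma_-$, so they are among the $a_s$. The root of a minimum is fixed by $\sigma_-$, so it is $333$. The next state has rank four, and hence the next real letter is falling. By Lemma \ref{extr} it cannot be interchanged with the minimum. So its product with $333$ is $\pm1$, and its index is 1. Any of the letters $[\xi_i]$ can be brought to this place by m1. Thus the $\xi_i$ are mutually orthogonal roots with digits 1 and 2, and they all lie in $P_0$ or all lie in $P_1$. The right end is symmetric. \epf

The states on the two sides of the valley have the frames $I=F\setminus\{\xi_i\}$ and $J=F'\setminus\{\eta_j\}$. Put $g=r_{\alpha_m}\cdots r_{\alpha_1}$, and let $e$ be the number of extrema. The frames $I$ and $J$ have the same size $n\le3$, so $gI=J$ up to signs. There are $8-2m=e+(6+e-2n)$ real letters, and therefore
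$$n=m+e-1 .$$

\subsection{Cancellations}
The {\em graph} of a word of the form (\ref{valley}) has the vertices $\xi_i$ and $\eta_j$. Two vertices $\xi,\eta$ are joined if $\ip{g\xi}\eta$ is odd, that is, equal to $\pm1$. In this case we can make the two letters adjacent by m1 and m2, perform the surgery, and collect the complex letters together again. This {\em cancellation} of the edge $\xi\eta$ deletes $[\xi]$ and $[\eta]$, and appends to the valley the letter $(\gamma)$ with $r_\gamma g\xi=\pm\eta$. Moves m2 inside the valley preserve $g$ and commute with cancellations.

For suitable signs, $\gamma=g\xi+\eta$. Therefore
$$\ip{r_\gamma g\xi'}{\eta'}\equiv\ip{g\xi'}{\eta'}+\ip{g\xi'}\eta\ip{g\xi}{\eta'}\pmod 2 .$$
So the new graph is obtained by switching all adjacencies between the neighbours of $\eta$ and the neighbours of $\xi$, and then deleting $\xi$ and $\eta$.

\begin{lemma}
\label{birth}
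Let a sorted word have $m,n\ge1$. After moves {\rm m2} inside the valley, some letter has $\nu=1$.
\end{lemma}

\pf We first find a letter with odd $\nu$. Suppose that there is none. By (\ref{nu}), $\nu\equiv\ip\alpha h\pmod2$, where $h$ is the sum of the preceding frame. So $h$ is constant modulo $2Q$ along the valley, and $\sum I\equiv\sum J$. Note that roots which are congruent modulo $2Q$ are equal up to sign.

If $n=1$, then $F$ and $F'$ have a common root. This happens only for $F=P_1$ and $F'=P_1'$, and then $m=n+1-e=0$. If $n=2$, then $\sum I$ is congruent to a sum of two distinct roots $a_s$, and $\sum J$ to a sum of two distinct roots $b_s$. This is impossible, since the $a_s$ and $b_s$ form a basis of $Q/2Q$.

Let $n=3$. Then $\sum I$ is congruent to $\xi_1$ if there is a minimum, and to $333$ otherwise. Likewise, $\sum J$ is congruent to $\eta_1$ or to $111$. So there is an extremum, say a minimum. If there is also a maximum, then $\eta_1=\xi_1=222$. In either case all the real letters lie in the plane spanned by $333$ and $\xi_1$, because $111+222+333=0$.

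Each $\alpha_i$ has even product with $\xi_1\equiv h$. It also has even product with $333$. Otherwise it would have odd $\nu$ when moved to the beginning of the word, and a surgery would create critical values below the minimum. Since $\ip{333}{\xi_1}=-1$, the root $\alpha_i$ is orthogonal to our plane. This plane is preserved by $\sigma_-$, hence by all states. So each of the eight roots lies in the plane or is orthogonal to it. Such roots cannot generate $Q$.

Thus some letter has $\nu=\pm1$. By (\ref{nu}), the value $-1$ occurs only for $n=3$. For such words we use descending induction on $e$. The surgery of a letter with $\nu=-1$ creates a new extremum, so there is no such letter if $e=2$. If $e<2$, perform this surgery and move the complex letters into the valley. We get a sorted word with $e+1$ extrema, $n=3$, and $3-e\geq 2$ complex letters. By induction, moves m2 produce a letter with $\nu=1$ in it. Now undo the surgery. \epf

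The surgery of a letter with $\nu=1$ creates letters of indices 1 and 2. Move the remaining complex letters between them. We obtain a sorted word with smaller $m$ and $n$, and the original word is one of its cancellations, up to m1 and m2. Repeat this until $m=0$ or $n=0$.

\begin{corollary}
\label{basic}
Every sorted word is equivalent to the result of a sequence of cancellations applied to one of the words
\begin{eqnarray*}
V(ijk)&=&[a_1][a_2][a_3]\,(ijk)\,[b_1][b_2][b_3],\\
L_0&=&[333]\,[111][122][212][221]\,[b_1][b_2][b_3],\\
L_1&=&[333]\,[222][211][121][112]\,[b_1][b_2][b_3],\\
B&=&[333]\,[211][121][112]\,[233][323][332]\,[111],
\end{eqnarray*}
or to one of the up-down images $U_0,U_1$ of $L_0,L_1$.
\end{corollary}

\pf If $e=0$, we stop at $n=0$, $m=1$. The complex letter is not in $3A_2$, since the roots generate $Q$. If $e=1$, we stop at $m=n=0$. If $e=2$, we stop at $m=0$, $n=1$. Then $I=J$ consists of a common root of $F$ and $F'$, which can only be $222$. \epf

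\begin{lemma}[sliding an edge]
\label{slide}
Let $\xi\eta$ and $\xi'\eta$ be edges. Suppose that a sequence of cancellations begins with $\xi\eta$ and uses no neighbour of $\eta$ other than $\xi$ and $\xi'$. Then its result is equivalent to that of a sequence of the same length beginning with $\xi'\eta$. The same holds for two edges $\xi\eta$ and $\xi\eta'$.

In particular, single cancellations of any two edges in one component of the graph give equivalent words.
\end{lemma}

\pf Move the old complex letters to the right end, so that we may assume $g=1$. Choose the signs so that $\ip\xi\eta=\ip{\xi'}\eta=-1$. Let $Z$ be the set of the other neighbours of $\eta$, and put these first among the letters $[\xi_i]$. Cancel $\xi\eta$, and move the new letter $(\xi+\eta)$ to the left until it stands just after the letters of $Z$.

The frame preceding it is $F\setminus Z$. The root $\eta$ is orthogonal to all of this frame except $\xi$ and $\xi'$. Indeed, it is orthogonal to $I$, and a product $\pm2$ with another root of $F$ would make it orthogonal to $\xi$. By (\ref{nu}), the move m3 applies and turns $(\xi+\eta)$ into $(\xi'+\eta)$. The only real letter changed on the way was $[\xi']$, which became $[\xi+\xi'+\eta]$. This is symmetric in $\xi$ and $\xi'$.

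So the two cancellations give words that differ by this one move m3. All later cancellations can be performed to the right of the letter concerned, and they commute with the move. \epf

\section{Isotopy classes of Morse polynomials}
\label{classes}

We first show that every realizable word is equivalent, up to a permutation of the slots, to one of the 36 words of Table \ref{tab2}. There a superscript $k$ denotes the result of $k$ cancellations, and the words with stars are defined in \S\ref{noext}. The ten words $T(\beta)$ with distinct multisets of digits appear in the table, so it remains to treat the words of Corollary \ref{basic}.

\begin{table}[h]
\caption{Normal forms}
\label{tab2}
\begin{tabular}{|c|c|l|c|c|c|}
\hline
Type & Real points & No extrema & Min & Max & Both\\
\hline
$\Xi_1$ & 8 & $T(222),T(112),T(233),T(123)$ & $L_1$ & $U_1$ & $B$\\
 & 6 & $V(111),V(333)$ & $L_1^1$ & $U_1^1$ & $B^1$\\
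 & 4 & $V({*}11)$ & $L_1^2$ & $U_1^2$ & $B^2$\\
 & 2 & $V({*}{*}1)$ & $L_1^3$ & $U_1^3$ & \\
 & 0 & $V({*}{*}{*})$ & & & \\
\hline
$\Xi_2$ & 8 & $T(111),T(113),T(133),$ & $L_0$ & $U_0$ & \\
 & & $T(333),T(122),T(223)$ & & & \\
 & 6 & $V(222),V(123)$ & $L_0^1$ & $U_0^1$ & \\
 & 4 & $V({*}12)$ & $L_0^2$ & $U_0^2$ & \\
 & 2 & $V({*}{*}2)$ & & & \\
\hline
\end{tabular}
\end{table}

\subsection{Polynomials with an extremum}
\label{ext}
The graph of $B$ is a hexagon, and that of $L_0$ is a hexagon together with the isolated vertex $111$. Every vertex of a hexagon has two neighbours, so by Lemma \ref{slide} the first cancelled edge can be replaced with any other. Its cancellation turns the hexagon into a square, and a second cancellation leaves no edges. Hence $B^k$, $L_0^k$ and $U_0^k$ exist for $k\le2$ and are unique up to equivalence.

The graph of $L_1$ is a tree with centre $222$ and three legs. The leg number $s$ consists of $b_s$ and of the root $\xi_s$ that has the digit 2 in the slot $s$ only. Since $b_s$ has two neighbours, we may assume that the first cancelled edge is some $\xi_sb_s$. This cancellation simply removes the leg, and we can repeat the argument. The result is obtained from
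$$L_1\sim[333][222]\ [\xi_1][b_1]\ [\xi_2][b_2]\ [\xi_3][b_3]$$
by surgeries on some of the three mutually orthogonal pairs. Hence $L_1^k$ and $U_1^k$ exist for $k\le3$ and are unique up to equivalence and permutation of the slots.

\subsection{Polynomials without extrema}
\label{noext}
We allow stars as well as digits in the label of $V$. Such a label denotes the word
$$\prod[a_s]\ (\alpha)\ \prod[b_s]\ \prod(c_s).$$
The first two products run over the slots with digits, and the last over the slots with stars. The root $\alpha$ is the label with each star replaced by 3.

The graph of this word has the vertices $a_s,b_s$ for the slots with digits. Its edges are given by the parities of $\ip{r_\alpha a_s}{b_{s'}}$. Thus $a_sb_s$ is an edge if and only if the digit in the slot $s$ is not 2. For $s\ne s'$, the pair $a_sb_{s'}$ is an edge if and only if the slot $s$ has 1 or 2 and the slot $s'$ has 2 or 3. We use three rules.

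\smallskip
(i) {\em Cancelling $a_sb_s$ replaces the digit in the slot $s$ by a star.} If the digit is 3, then $(\alpha)$ commutes with $[a_s]$, and we get $(\alpha)(c_s)$. If it is 1, then $(\alpha)$ commutes with $[b_s]$, and we get $(c_s)(\alpha)\sim(r_{c_s}\alpha)(c_s)$.

\smallskip
(ii) {\em For $s\ne s'$, cancelling $a_sb_{s'}$ gives the same result for $\alpha$ and for $\alpha'=r_{a_s}r_{b_{s'}}\alpha$, up to {\rm m2}.} Indeed, the results contain $(\alpha)(\alpha')$ and $(\alpha')(\alpha)$, and $\ip\alpha{\alpha'}=0$.

\smallskip
(iii) {\em Two digits can be changed by $11\leftrightarrow22\leftrightarrow33$ or $12\leftrightarrow21$ without changing the equivalence class.} Move $(\alpha)$ to the left past the two letters $[a_s][a_{s'}]$, apply m3, and move it back. This replaces $\alpha$ with $r_{a_s}r_{a_{s'}}\alpha$. For $22\leftrightarrow33$, use $[b_s][b_{s'}]$ instead.

\begin{lemma}
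Any sequence of cancellations applied to a word $V$ gives a word equivalent to another word $V$.
\end{lemma}

\pf By (i) and induction on the length, it is enough to make the sequence begin with an edge $a_sb_s$, possibly for another label. Suppose that it begins with $a_1b_2$, and let the label be $ijk$. By (ii), we may replace $ij=13$ with $22$, and $12$ with $23$, or conversely.

If $k$ is 1 or a star, arrange that $i=1$. The neighbours of $a_1$ are then $b_1$ and $b_2$, so we slide the edge to $a_1b_1$. If $k=3$, arrange that $j=3$. The neighbours of $b_2$ are then $a_1$ and $a_2$, so we slide the edge to $a_2b_2$.

If $k=2$, we may assume that the label is $122$ or $132$. For $122$, the neighbours of $b_2$ are $a_1$ and $a_3$. Slide the edge to $a_3b_2$. The remaining slot now has the digit 1, and we are in the first case. For $132$, cancelling $a_1b_2$ leaves a square. So there is at most one more cancellation, and by sliding we may assume that it does not use $b_3$. Then the first edge slides to $a_1b_1$. \epf

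By (iii), a label of the form $iik$ without stars is equivalent to $kkk$. This leaves $V(111)$, $V(222)$, $V(333)$ and $V(123)$.

For any digit or star $k$, the edges $a_1b_1$, $a_1b_2$, $a_2b_2$ of $V(13k)$ form a path. By Lemma \ref{slide} and (i), $V({*}3k)\sim V(1{*}k)$. So in the presence of a star, the digit 3 can be replaced by 1, up to a permutation of the slots. Also $V({*}22)\sim V({*}11)$ by (iii). This leaves the five starred words of Table \ref{tab2}, and the reduction to this table is complete.

\subsection{Realization}
Call two words {\em related} if they are connected by moves, surgeries and permutations of the slots. By Proposition \ref{dict}, a word related to a realizable one is realizable with the same type, and no word is realizable with both types.

By (i) and (iii), a word $V$ is related to $V({*}{*}{*})$ if its label has an even number of digits 2, and to $V({*}{*}2)$ otherwise. A surgery on $[a_s][\beta]$ or on $[\beta][b_s]$ turns $T(\beta)$ into $V(r_{a_s}\beta)$ or $V(r_{b_s}\beta)$, up to m2. This changes the parity of the number of digits 2. A surgery on the first two letters turns $L_0$ into $V(222)$ and $L_1$ into $V(111)$, again up to m2. Symmetrically, $U_0$ and $U_1$ give $V(222)$ and $V(333)$.

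So each word in the upper part of Table \ref{tab2} is related to $V({*}{*}{*})$ or to $B$, and each word in the lower part is related to $V({*}{*}2)$. The polynomials
$$x^3+y^3+z^3\pm(x+y+z)$$
are of type $\Xi_1$ and have the passports $(0,0,0,0)$ and $(1,3,3,1)$. By the reduction just proved, their classes contain $V({*}{*}{*})$ and $B$. Hence the whole upper part is realized with type $\Xi_1$. A generic polynomial of type $\Xi_2$ must then reduce to a word of the lower part. So the whole lower part is realized with type $\Xi_2$.

The extrema are as stated in the table. The words $T$ and $V$ have none, since their first real letter is falling and their last is rising. The words $L_0$ and $L_1$ have no maximum, so the surgery on their first two letters involves the indices 0 and 1. The words $U_0$ and $U_1$ are symmetric to these. Finally, a cancellation removes points of indices 1 and 2.

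\subsection{Distinguishing the classes}
The type and the passport separate the 36 words, except for the ten words $T$ and the four words $V$ without stars. Only m1 applies to a word $T(\beta)$, so $\beta$ is an invariant of its equivalence class. The four words $V$ are separated by the next lemma.

\begin{lemma}
If $V(ijk)\sim V(i'j'k')$, then each digit occurs in the two labels with the same parity.
\end{lemma}

\pf Split the words with passport $(0,3,3,0)$ into classes under m1 and m2 alone. These moves do not change the single complex letter. By the proof of Proposition \ref{sort}, each class contains either a word $V(\alpha)$ or a word (\ref{tun}) with the complex letter $(c_s)$. We list all moves m3 between these classes. By (\ref{nu}), such a move is possible only when exactly two roots of the preceding frame are not orthogonal to the letter.

Move the complex letter of $V(\alpha)$ to the right end. We see that, throughout the class of $V(\alpha)$, the preceding frame consists of some roots $a_s$ and some roots $r_\alpha b_{s'}$. If the two roots in question are of the same kind, the new letter is $r_{a_s}r_{a_{s'}}\alpha$ or $r_{b_s}r_{b_{s'}}\alpha$, where both reflections change a digit. This preserves the parities. If they are $a_s$ and $r_\alpha b_{s'}$, then their orthogonality gives $\ip{a_s}{b_{s'}}=\ip{a_s}\alpha\ip\alpha{b_{s'}}\ne0$. So $s=s'$, and the new letter is $(c_s)$.

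In the class of a word (\ref{tun}), the preceding frame consists of $a_s$, roots of the other slots, and possibly $\beta$. So every move m3 gives the same letter $(\beta+b_s)$. Such a class is therefore adjacent to only one other class, and passing through it changes nothing. \epf

\subsection{Chirality and the proof of Theorem \ref{main}}
We have shown that $S_3$ has exactly 36 orbits on the set of equivalence classes of realizable words. By \S\ref{nf} and Proposition \ref{dict}, isotopy classes are the orbits of $C_3$ on this set. An $S_3$-orbit is a single $C_3$-orbit if one of its elements is fixed by a transposition, and it splits into two otherwise.

The classes of $B^k$, $L_0^k$ and $U_0^k$ are fixed by all of $S_3$, by their uniqueness in \S\ref{ext}. The classes of $L_1^k$ and $U_1^k$ depend only on a set of $k$ slots, which is preserved by some transposition. The class of a word $T$ or $V$ with a repeated symbol in its label is fixed by a transposition too. By (iii), so are the classes of $V(123)$ and $V({*}12)$.

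Only $T(123)$ remains. Its six images are pairwise inequivalent, so it gives two isotopy classes. Counting it twice in Table \ref{tab2}, we obtain Table \ref{tab1}. \epf

\section{Strictly Morse polynomials with eight real critical points}
\label{strict}

\noindent{\it Proof of Theorem \ref{main2}.}
The polynomials in $\Theta_\R$ with a given word of eight real letters form a connected covering of the cone $\{u_1<\dots<u_8\}$ of their critical values. So they form an open cell. The group $S_3$ acts freely on realizable words, as we saw in the proof of Proposition \ref{dict}. Hence each isotopy class is the product of a cell and ${\rm Aff}^+$, which has the homotopy type of ${\rm SL}(3,\R)$. The number of classes is one third of the number of words.

These words are obtained by m1 from the 27 words $T(\beta)$ and from $L_0,L_1,U_0,U_1,B$. So we must count the orderings of the letters in which non-orthogonal letters keep their order. If each letter is given a position in $[0,1]$, this number is $8!$ times the volume of the set of admissible positions.

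For $T(\beta)$, place the two letters of the tunnel at $p$ and $1-q$, where $p+q<1$. The admissible positions of $[a_s]$ and $[b_s]$ fill an area of $p-p^2/2$, $pq$ or $q-q^2/2$, according as the digit in the slot $s$ is 1, 2 or 3. Sum over all $\beta$, with a factor $\pm1$ for each digit 2. This gives
$$N_\pm=8!\iint_{p,q>0,\ p+q<1}\Bigl(p+q-\tfrac12(p\mp q)^2\Bigr)^3dp\,dq,$$
that is,
\begin{eqnarray*}
N_+&=&8!\,\bigl(\tfrac15-\tfrac1{12}+\tfrac3{140}-\tfrac1{448}\bigr)=5478,\\
N_-&=&8!\,\bigl(\tfrac15-\tfrac14+\tfrac3{28}-\tfrac1{64}\bigr)=1674 .
\end{eqnarray*}
So the words $T$ contribute $(N_+-N_-)/2=1902$ words of type $\Xi_1$ and $(N_++N_-)/2=3576$ words of type $\Xi_2$.

In the other five words the extrema stay at the ends, and the remaining letters are ordered by the graphs of \S\ref{ext}. A hexagon has $36+12=48$ orderings: either its three lower vertices come first, or one upper vertex precedes the last of them. So $B$ contributes 48 words, and each of $L_0,U_0$ contributes $7\cdot48=336$. For $L_1$, placing $[222]$ at $p$ gives
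$$7!\int_0^1\Bigl(\frac{1-p^2}2\Bigr)^3dp=288$$
words, and $U_1$ gives the same number. The numbers of isotopy classes are therefore
$$\frac{1902+48+2\cdot288}3=842\qquad\mbox{and}\qquad\frac{3576+2\cdot336}3=1416 .$$
\hfill $\Box$

\end{document}
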